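# Computing homotopy groups of complexes with virtually free fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homotopy groups of a finite complex with finite fundamental group are finitely generated and computable. When the fundamental group is $\mathbb Z$, they need not be finitely generated even as modules. In this work we show that if a finite complex $X$ has virtually free fundamental group, then each $\pi_n(X)$, $n\ge2$, has $p$-torsion for only finitely many primes $p$. We give an algorithm that finds a finite set containing these primes and solves the word problem in $\pi_n(X)$ once they are inverted. Some primes have to be inverted: there is a finite complex with fundamental group $\mathbb Z$ for which equality of elements of order two in $\pi_{50}$ is undecidable.

## 1. Introduction

E. H. Brown [6] proved in 1957 that the homotopy groups of a finite simply connected complex are computable. The effective homology technique [23] turned this result into usable algorithms, and in fixed degree the computation can be done in polynomial time [9]. Finite fundamental groups are handled by passing to the universal cover, and Weld [27] treated nilpotent complexes. Universal covers with finitely generated homology are studied by effective homology in [18]. In all these situations the homotopy groups are finitely generated.

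For a general infinite fundamental group this finiteness is lost. The group $\pi_3(S^1\vee S^2)$ is not finitely generated even over $\mathbb Z[t^{\pm1}]$. The basic computational question is then the *word problem*: given a map $S^n\to X$, decide whether it is null-homotopic. Nabutovsky and Weinberger [22] asked how algorithmic the homotopy theory of spaces with a given fundamental group is, and singled out free abelian groups as needing analysis. To our knowledge, the word problem in the higher homotopy groups was open already for the group $\mathbb Z$.

In this work we settle it for $\mathbb Z$ and for all virtually free groups. The answer has three parts.

- If $X$ is a finite complex with virtually free fundamental group, linear dependence in $\pi_n(X)\otimes\mathbb Q$ is decidable. One algorithm works for all $X$ and $n$, and it takes polynomial time when $X$ and $n$ are fixed (Theorem 4.5).
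- For such $X$ one can compute an integer $N$ such that $\pi_n(X)[1/N]$ is torsion-free (Theorem 5.3). Thus only finitely many primes occur in the torsion, and the word problem is decidable away from them.
- Every finitely presented group with an element of infinite order is the fundamental group of a finite complex with unsolvable word problem in $\pi_{50}$ (Theorem 6.5).

Our method has parallels with the work of Guidolin and Romero [14] on towers of fibrations. They filter a chain complex of infinite type over a poset, pass to twisted tensor products by the perturbation lemma, and record how far each comparison map moves the filtration. When the displacement is small enough, the required terms of the spectral system [19] can be read from a finite computation. Here the poset consists of the subtrees of a Cayley tree, and the complex is the cobar construction of the universal cover. No model of finite type exists. We construct instead a model whose finite pieces inject in homology, with a comparison map of bounded displacement. The injectivity uses a filtration estimate for twisted tensor products (Lemma 3.3), proved by perturbation as in [14], and the torsion is controlled by the $2$-pages of a tower of fibrations (Proposition 5.2).

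Other ingredients also have a history. Loop homology of amalgams was studied by Lemaire [17], and the exact sequence (3.1) is a Mayer–Vietoris presentation in the style of Waldhausen [26]. The saturation in Proposition 3.7 is a linear analogue of Benois' procedure for free groups [5]. Counter machines were used for word problems in solvable groups by Kharlampovich [16]. That wild matrix problems lead to undecidability goes back to Baur [4], and their presence in stable homotopy is described in [12]. Anick's undecidable spaces [2] concern all degrees at once, whereas our degree is fixed.

The paper is organized as follows. Section 2 collects the results we quote. Section 3 studies chain algebras filtered over a tree. Section 4 derives the algorithm, and Section 5 treats the torsion at large primes. Section 6, which is independent of Sections 3–5, proves undecidability. We finish with two examples and some conclusions.

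## 2. Preliminaries

Spaces are pointed and have the homotopy type of CW complexes. Chain complexes are non-negatively graded, and $\Bbbk$ denotes $\mathbb Q$ or $\mathbb F_p$.

### 2.1. Homotopy classes as inputs

An element of $\pi_n(X)$, for a finite connected simplicial complex $X$, is given by a based simplicial map from an oriented triangulated sphere. Sums, Whitehead products, the action of edge loops and precomposition with a fixed map of spheres can be carried out on such representatives by subdividing.

**Theorem 2.1** ([9, Theorem 1.1]). *There is an algorithm that computes the isomorphism type of $\pi_n(Z)$ for a finite simply connected simplicial complex $Z$. For fixed $n$ it runs in polynomial time.*

Attaching $(n+1)$-cells to $Z$ along classes $\alpha_1,\dots,\alpha_s$ divides $\pi_n(Z)$ by the subgroup they generate. Hence Theorem 2.1 also computes the rank of that subgroup.

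We also use the Cartan–Serre theorem [20, Appendix]: for $Z$ simply connected, the Hurewicz map $\pi_n(Z)\otimes\mathbb Q\to H_{n-1}(\Omega Z;\mathbb Q)$ is injective.

### 2.2. Reductions and homological perturbation

A *reduction* from $C$ to $C'$ consists of chain maps $f:C\to C'$, $g:C'\to C$ and a homotopy $h$ on $C$, with $fg=1$, $gf+dh+hd=1$ and $fh=hg=hh=0$. Over a field, every complex reduces to its homology with zero differential. Two reductions have a tensor product, with maps $f\otimes f'$, $g\otimes g'$ and $h\otimes1+gf\otimes h'$.

**Theorem 2.2** (Basic Perturbation Lemma [7]). *Suppose that $d+\delta$ is another differential on $C$ and that $h\delta$ is locally nilpotent. Then $(C,d+\delta)$ reduces to $(C',d+\delta')$, where $\delta'=f\delta\sum_{i\ge0}(-h\delta)^ig$.*

### 2.3. Chain algebras and the cobar construction

By a *chain algebra* we mean a free graded associative algebra $A$ on a set of generators of positive degree, with a differential that is a derivation and preserves the ideal $\bar A$ of elements of positive degree. A *diagonal* is a morphism of differential algebras $\Delta:A\to A\otimes A$ such that
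$$\bar\Delta a:=\Delta a-a\otimes1-1\otimes a\in\bar A\otimes\bar A\qquad\text{for }a\in\bar A.$$
We do not require coassociativity.

**Theorem 2.3** (Adams [1], Baues [3]). *Let $Y$ be a simplicial set with one vertex and no non-degenerate edges. Its cobar construction is a chain algebra over $\mathbb Z$ with one generator of degree $m-1$ for each non-degenerate $m$-simplex, $m\ge2$. It has a diagonal. The differential and the diagonal are natural in $Y$ and given by explicit formulas. With coefficients in any commutative ring, its homology is naturally isomorphic to $H_*(\Omega Y)$.*

## 3. Chain algebras filtered over a tree

In this section the coefficients are in $\Bbbk$. Subtrees are non-empty and closed, and edges are regarded as open.

**Definition 3.1.** A *model over a tree* $T$ is a chain algebra $A$ with a diagonal, together with a subtree $T_x\subseteq T$ for each generator $x$, such that $dx$ and $\Delta x$ involve only generators $y$ with $T_y\supseteq T_x$.

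If $S$ is a subtree or an edge, $A_S$ is the subalgebra generated by those $x$ for which $T_x$ meets $S$. The model is *tight below $j$* if $H_i(A_v)\to H_i(A)$ and $H_i(A_e)\to H_i(A)$ are injective for all vertices $v$, all edges $e$ and all $i<j$.

Each $A_S$ is closed under $d$ and $\Delta$, and $A_e\subseteq A_v$ when $v$ is an endpoint of $e$. Every model is tight below $1$.

**Remark 3.2.** The subcomplexes $A_S$ filter $A$ over the poset of subtrees, to which we add $\emptyset$ with $A_\emptyset=0$. In the spectral system of this filtration [14, 19], the term with indices $\emptyset\le\emptyset\le S\le S'$ is the image of $H_*(A_S)\to H_*(A_{S'})$. Our aim is to find how large $S'$ must be for this term to reach its final value.

We begin with an estimate for twisted tensor products.

**Lemma 3.3.** *Let $B$ be a chain algebra and $P$ a differential left $B$-module which is free as a graded module. If $H_i(P)=0$ for $i\le j$, then $H_i(\bar BP)=0$ for $i\le j+1$.*

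*Proof.* Let $D=P/\bar BP$. A choice of basis identifies $P$ with $B\otimes D$ and $\bar BP$ with $\bar B\otimes D$. The differential is that of the tensor product plus a perturbation $\delta$. On $1\otimes D$, the map $\delta$ is the component of $d$ lying in $\bar B\otimes D$. Since $\bar B$ starts in degree one, $\delta$ lowers the $D$-degree by at least $2$.

Take the tensor product of reductions of $B$ and $D$ to their homologies. Its maps $f,g$ preserve the $D$-degree, and $h$ raises it by at most $1$. Thus $h\delta$ lowers the $D$-degree, and Theorem 2.2 applies. It reduces $P$ to $H_*(B)\otimes H_*(D)$, with a differential that lowers the $D$-degree by at least $2$.

If $s$ is the least degree with $H_s(D)\neq0$, this differential vanishes in total degrees $s$ and $s+1$, so $H_s(P)\ne0$. Hence $H_i(D)=0$ for $i\le j$. The same construction reduces $\bar BP$ to a complex with underlying space $H_*(\bar B)\otimes H_*(D)$, which is zero in degrees at most $j+1$. ∎

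The next lemma is the freeness argument of Milnor and Moore [20]. We include it to make clear that coassociativity is not used.

**Lemma 3.4.** *Let $H$ be a connected graded algebra with a diagonal, and $H'$ a graded subalgebra with $\Delta H'\subseteq H'\otimes H'$. If $C$ is a graded complement of $\bar H'H$ in $H$, then multiplication $H'\otimes C\to H$ is bijective.*

*Proof.* Surjectivity follows by induction on the degree. Let $q:H\to C$ be the projection along $\bar H'H$. For homogeneous $h\in H'$ and $c\in C$,
$$(1\otimes q)\Delta(hc)=h\otimes c+(\text{terms whose second factor has degree}<\deg c).$$
Injectivity follows by looking at the terms of highest $C$-degree. ∎

**Proposition 3.5.** *Let $A$ be a chain algebra with a diagonal. Let $B$ be a subalgebra generated by some of the generators and closed under $d$ and $\Delta$, and put $J=\bar BA$. Suppose that $j\ge1$ and that $H_i(B)\to H_i(A)$ is injective for $i<j$. Let $K$ be its kernel in degree $j$. Then:*

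*(i) $H_j(J)$ is spanned by the classes of products $bc$ of cycles $b\in\bar B$ and $c\in A$;*

*(ii) the inclusion $\bar B\subseteq J$ maps $K$ isomorphically onto the kernel of $H_j(J)\to H_j(A)$.*

*Proof.* Apply Lemma 3.4 to the image of $H_*(B)$ in $H_*(A)$. Choosing cycles for a basis of $C$, with $1$ among them, gives a map of differential $B$-modules $\theta:B\otimes C\to A$. In homology it is surjective with kernel $I\otimes C$, where $I=\ker(H_*(B)\to H_*(A))$. As $I$ vanishes below degree $j$, the mapping cone $P$ of $\theta$ has no homology in degrees at most $j$.

The graded $B$-module $A$ is free on the words that do not begin with a generator of $B$. So $P$ is free, and $\bar BP$ is the cone of $\bar B\otimes C\to J$. By Lemma 3.3,
$$(H_*(\bar B)\otimes C)_j\longrightarrow H_j(J)$$
is an isomorphism. This gives (i). The kernel of the composite to $H_j(A)$ is $(I\otimes C)_j=K\otimes1$, which gives (ii). ∎

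We now apply this to a model $A$ over $T$. Orient the edges, and write $K_v$ and $K_e$ for the kernels of $H_j(A_v)\to H_j(A)$ and $H_j(A_e)\to H_j(A)$. Let $\partial$ denote the map from a sum over edges to a sum over vertices given by the difference of the two inclusions.

**Proposition 3.6.** *If $A$ is tight below $j\ge1$, then:*

*(i) $\partial:\bigoplus_eK_e\to\bigoplus_vK_v$ is surjective;*

*(ii) $H_i(A_S)\to H_i(A)$ is injective for every subtree $S$ and every $i<j$;*

*(iii) in degrees at most $j$, the algebra $H_*(A)$ is generated by the images of the $H_*(A_v)$.*

*Proof.* Put $J_v=\bar A_vA$ and $J_e=\bar A_eA$. The sequence of chain complexes
$$0\longrightarrow\bigoplus_eJ_e\xrightarrow{\ \partial\ }\bigoplus_vJ_v\longrightarrow\bar A\longrightarrow0\tag{3.1}$$
is exact. Indeed, as a sequence of vector spaces it splits over the non-empty words. The summand of a word with first letter $x$ is the augmented chain complex of the tree $T_x$.

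We shall use the following observation twice. Suppose that $y=(y_e)\in\bigoplus_eH_i(J_e)$ and that every component of $\partial y$ maps to zero in $H_i(A)$. The images of the $y_e$ then form a finite $1$-cycle on $T$ with coefficients in $H_i(A)$. Since $T$ is a tree, every $y_e$ maps to zero in $H_i(A)$.

(i) Let $\kappa\in\bigoplus_vK_v$. By the long exact sequence of (3.1), its image in $\bigoplus_vH_j(J_v)$ has the form $\partial y$. By the observation and Proposition 3.5(ii), $y$ comes from some $\kappa'\in\bigoplus_eK_e$. The maps $K_v\to H_j(J_v)$ are injective, so $\partial\kappa'=\kappa$.

(ii) We argue by induction on $i$, the case $i=0$ being trivial. Contract $S$ to a vertex and replace each $T_x$ by its image. This makes $A$ a model over $T/S$, in which the new vertex has algebra $A_S$ and the remaining vertices and edges keep their algebras. By induction this model is tight below $i$. Its edge kernels in degree $i$ vanish, so (i) shows that its vertex kernels vanish too.

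(iii) Let $1\le i\le j$. By Proposition 3.5(ii), $H_{i-1}(J_e)$ injects in $H_{i-1}(A)$; for $i=1$ it is zero. By the observation, $\partial$ is injective on homology in degree $i-1$. Hence $\bigoplus_vH_i(J_v)\to H_i(A)$ is surjective. By Proposition 3.5(i), $H_i(A)$ is spanned by products of a vertex class of positive degree with a class of degree less than $i$. Induction on $i$ finishes the proof. ∎

The first non-zero kernels can therefore be found without knowing $H_j(A)$. Call a family of subspaces $L_v\subseteq H_j(A_v)$ *saturated* if, whenever a class in $H_j(A_e)$ maps into $L_v$ at one endpoint $v$ of $e$, it maps into $L_{v'}$ at the other endpoint $v'$.

**Proposition 3.7.** *If $A$ is tight below $j$, then $(K_v)$ is the smallest saturated family. In particular, a model is tight below $n$ if and only if all the maps $H_i(A_e)\to H_i(A_v)$ are injective for $i<n$.*

*Proof.* The family $(K_v)$ is clearly saturated. Let $(L_v)$ be saturated and let $\kappa\in K_{v_0}$. By Proposition 3.6(i) there is a finitely supported family $(\kappa_e)$ whose boundary is $\kappa$ at $v_0$ and zero elsewhere.

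We claim that each $\kappa_e$ maps into $L$ at the endpoint of $e$ nearer to $v_0$. We use induction, starting from the edges of the support farthest from $v_0$. At the far endpoint $v$ of $e$, the image of $\kappa_e$ is a signed sum of the images of the $\kappa_{e'}$ for the edges $e'$ beyond $v$. It therefore lies in $L_v$, and saturation gives the claim. Summing over the edges at $v_0$ shows that $\kappa\in L_{v_0}$.

Tightness obviously implies that the edge maps are injective. Conversely, if they are injective in degree $j$, the zero family is saturated. Then all $K_v$ and $K_e$ vanish, and the last statement follows by induction on $j$. ∎

## 4. Computing the rational homotopy groups

Let $X$ be a finite connected simplicial complex with virtually free fundamental group. We enumerate its finite covers and, in parallel, Tietze transformations of their fundamental groups. This finds a finite cover together with an isomorphism from its fundamental group to a free group $G$. Passing to this cover does not change $\pi_n$ for $n\ge2$, so we assume that $\pi_1(X)=G$. Let $T$ be the Cayley tree of $G$.

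**Definition 4.1.** A model over $T$ is *periodic* if $G$ permutes the generators freely with finitely many orbits, preserving degrees, $d$ and $\Delta$, and if the trees $T_x$ are finite and satisfy $T_{gx}=gT_x$.

A periodic model is described by finitely many data. Its subalgebras $A_S$ are finitely generated when $S$ is finite.

Order the vertices of $X$, and choose an equivariant map $\operatorname{pos}$ from the vertices of the universal cover $\tilde X$ to $G$. For a simplex $\sigma$ of $\tilde X$, let $T_\sigma$ be the smallest subtree containing the positions of the vertices of all simplices that contain $\sigma$. For a subtree $S$, let $\tilde X_S$ consist of the simplices $\sigma$ such that $T_\sigma$ meets $S$. A face of $\sigma$ has a tree containing $T_\sigma$, so $\tilde X_S$ is a subcomplex. Collapsing $1$-skeleta, put
$$Y=\tilde X/\tilde X^{(1)},\qquad Y_S=\tilde X_S/\tilde X_S^{(1)}.$$

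**Proposition 4.2.** *The cobar construction $A$ of $Y$ is a periodic model, and $A_S$ is the cobar construction of $Y_S$. The map $\tilde X\to Y$ has a left homotopy inverse.*

*Proof.* By naturality in Theorem 2.3, $d\sigma$ and $\Delta\sigma$ involve only faces of $\sigma$, and both maps are equivariant. This proves the first statement. The inclusion $\tilde X^{(1)}\to\tilde X$ is null-homotopic because $\tilde X$ is simply connected. Hence $Y\simeq\tilde X\vee\Sigma\tilde X^{(1)}$, compatibly with the maps from $\tilde X$. ∎

This model need not be tight. We correct it one degree at a time.

**Proposition 4.3.** *Given a periodic model $A$ and an integer $n$, one can compute a periodic model $A'$ which is obtained from $A$ by adding generators and is tight below $n$, together with an equivariant retraction of differential algebras $\rho:A'\to A$.*

*Proof.* It suffices to pass from a model that is tight below $j$ to one that is tight below $j+1$, and to compose the retractions.

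*Computing the kernels.* The smallest saturated family is obtained from the zero family by repeatedly adding, at all vertices at once, the classes required by saturation. Each intermediate family is $G$-invariant, so it is determined by one subspace of the finite-dimensional space $H_j(A_1)$. The process therefore stops, and by Proposition 3.7 it gives $K_v$. The space $K_e$ is the preimage of $K_v$ for either endpoint $v$.

*Adding generators.* Choose one edge $e$ in each orbit, and cycles $z\in A_e$ representing a basis of $K_e$. For each $z$ add a generator $u$ of degree $j+1$, with $du=z$ and with $T_u$ the closure of $e$.

The class of the cycle $\bar\Delta z$ lies in $\bigoplus_{0<i<j}H_i(A_e)\otimes H_{j-i}(A_e)$. This space injects in $H_*(A)\otimes H_*(A)$, where the class vanishes because $z$ bounds in $A$. So we can find $y\in\bar A_e\otimes\bar A_e$ with $dy=\bar\Delta z$, and we set
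$$\Delta u=u\otimes1+1\otimes u+y.$$
By solving linear systems in $A_S$ for increasing finite $S$, we also find $b\in A$ with $db=z$, and we set $\rho(u)=b$. All these choices are extended by the free action of $G$ on the edges. The result is a periodic model $A'$ with a retraction.

*Tightness.* The homology of $A$, $A_v$ and $A_e$ is unchanged below degree $j$. In degree $j$ we have $H_j(A')=H_j(A)$ and $H_j(A'_e)=H_j(A_e)/K_e$. Moreover, $H_j(A'_v)$ is the quotient of $H_j(A_v)$ by the images of the $K_e$ for the edges at $v$. By Proposition 3.6(i) these images span $K_v$. Thus $A'$ is tight below $j+1$. ∎

Write $S(R)$ for the $R$-neighbourhood of a subtree $S$. The displacement of $\rho$ now gives the bound sought in Remark 3.2.

**Theorem 4.4.** *Given $X$, $n$ and $\Bbbk$, one can compute an integer $R$ such that, for every subtree $S$ and every $i<n$, the maps*
$$H_i(\Omega Y_S;\Bbbk)\to H_i(\Omega Y;\Bbbk)\qquad\text{and}\qquad H_i(\Omega Y_S;\Bbbk)\to H_i(\Omega Y_{S(R)};\Bbbk)$$
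*have the same kernel.*

*Proof.* Apply Proposition 4.3 to the model of Proposition 4.2. Choose $R$ so that, whenever a generator $y$ occurs in $\rho(x)$, every vertex of $T_x$ is within distance $R$ of $T_y$. By equivariance this is a finite set of conditions. Then $\rho(A'_S)\subseteq A_{S(R)}$.

Let $z\in A_S$ be a cycle of degree less than $n$ that bounds in $A$. It bounds in $A'$, so by Proposition 3.6(ii) we have $z=db$ with $b\in A'_S$. Hence $z=d\rho(b)$ bounds in $A_{S(R)}$. The other inclusion is trivial. ∎

**Theorem 4.5.** *There is an algorithm which, given a finite connected complex $X$ with virtually free fundamental group, an integer $n\ge2$ and classes $\alpha_1,\dots,\alpha_s\in\pi_n(X)$, computes the dimension of their span in $\pi_n(X)\otimes\mathbb Q$. For fixed $X$ and $n$ it runs in polynomial time.*

*Proof.* Lift the given maps to $\tilde X$, and let $S$ be the smallest subtree containing the positions of the vertices in their images. The images lie in $\tilde X_S$. Take $R$ from Theorem 4.4 with $\Bbbk=\mathbb Q$.

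By Proposition 4.2, the required dimension equals that of the span in $\pi_n(Y)\otimes\mathbb Q$. By Theorem 4.4 and the Cartan–Serre theorem, it equals that of the span in $\pi_n(Y_{S(R)})\otimes\mathbb Q$. The space $Y_{S(R)}$ is homotopy equivalent to the finite simply connected complex obtained by coning off the $1$-skeleton of $\tilde X_{S(R)}$. So Theorem 2.1 computes the answer.

If $X$ and $n$ are fixed, then so is $R$, and adjacent vertices of $\tilde X$ have positions at bounded distance. Thus $S$, $S(R)$ and $\tilde X_{S(R)}$ have size linear in the size of the input, and the running time is polynomial. ∎

We summarize the procedure.

**Algorithm 4.6.** Linear dependence in rational homotopy groups.

*Input:* a finite connected complex $X$ with virtually free fundamental group, and based simplicial maps from $n$-spheres to $X$.

*Output:* the rank of the subgroup of $\pi_n(X)$ that they generate.

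1. Pass to a finite cover with free fundamental group, and form the model $A$.
2. Compute $A'$, $\rho$ and $R$ over $\mathbb Q$.
3. Lift the maps to some $\tilde X_S$, and compute the rank in $\pi_n(Y_{S(R)})$.

## 5. Study of the torsion at large primes

We keep the notation of Section 4. Tightness can be checked on finitely many maps of finite-dimensional spaces, by Proposition 3.7. This allows us to transfer it from $\mathbb Q$ to almost all primes.

**Proposition 5.1.** *Given $X$ and $n$, one can compute $N\ge1$ such that $H_i(\Omega Y;\mathbb Z[1/N])$ is torsion-free for $i<n$.*

*Proof.* Construct $A'$ and $\rho$ over $\mathbb Q$, with $A'$ tight below $n$. Choose $N$ so that $d$, $\Delta$ and $\rho$ have coefficients in $\Lambda=\mathbb Z[1/N]$, and regard $A$ and $A'$ as algebras over $\Lambda$. Using Smith normal forms, enlarge $N$ so that for $i<n$ the modules $H_i(A'_e)$ and $H_i(A'_v)$, and the cokernels of the maps $H_i(A'_e)\to H_i(A'_v)$, are free over $\Lambda$. There are finitely many orbits of such maps. They are rationally injective, so they are now split injective.

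Let $p$ be a prime not dividing $N$. By universal coefficients, for $i\le n$ the mod $p$ homology of $A'_v$ and $A'_e$ in degree $i$ is the reduction of the homology over $\Lambda$. In particular, the edge maps are injective modulo $p$ below degree $n$. By Proposition 3.7, $A'\otimes\mathbb F_p$ is tight below $n$.

By Proposition 3.6(iii), its homology in degrees at most $n$ is generated by vertex classes, and these lift to $\Lambda$. Hence $H_i(A')\to H_i(A'\otimes\mathbb F_p)$ is surjective for $i\le n$. The Bockstein sequence shows that $H_i(A')$ has no $p$-torsion for $i<n$. The same holds for its retract $H_i(A)=H_i(\Omega Y;\Lambda)$. ∎

To return to homotopy groups we need the following version of the Cartan–Serre argument.

**Proposition 5.2.** *Let $Z$ be simply connected and let $p>n\ge2$ be prime. If $H_i(\Omega Z;\mathbb Z_{(p)})$ is torsion-free for $i<n$, then $\pi_m(\Omega Z)\otimes\mathbb Z_{(p)}$ is torsion-free for $1\le m<n$.*

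*Proof.* Localize at $p$, and write $W=\Omega Z$ and $\pi_i=\pi_i(W)$. We show by induction on $m$ that $\pi_m\to H_m(W)$ is injective. This is clear for $m=1$. Suppose it holds below $m$, so that $\pi_i$ is torsion-free for $i<m$.

Consider the Postnikov tower of $W$, with loop fibrations $K(\pi_i,i)\to P_i\to P_{i-1}$. We claim that, for $i<m$, the Pontryagin ring $H_*(P_i)$ is generated by spherical classes in degrees at most $n$.

In degrees at most $2p-2$, the $p$-local homology of $K(\pi_i,i)$ is the free graded-commutative algebra on $\pi_i$, and is torsion-free. For an infinite cyclic group this is part of Cartan's computation [8]. It extends to torsion-free groups by the Künneth formula and direct limits. So, in total degrees at most $n$, the $2$-page of the multiplicative Serre spectral sequence of the fibration is
$$H_*(P_{i-1})\otimes H_*(K(\pi_i,i)).$$
By induction on $i$, it is generated there by spherical classes of the base and of the fibre. These are permanent cycles, since spheres in $P_{i-1}$ lift to $P_i$. The claim follows.

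The ring map $H_*(W)\to H_*(P_{m-1})$ reaches all spherical classes, so it is surjective in degree $m+1\le n$. Since $\pi_1(W)$ acts trivially, the relative Hurewicz theorem gives an exact sequence
$$H_{m+1}(W)\to H_{m+1}(P_{m-1})\to\pi_m\to H_m(W),$$
whose last arrow is the Hurewicz map. That arrow is therefore injective. ∎

**Theorem 5.3.** *Given a finite connected complex $X$ with virtually free fundamental group and an integer $n\ge2$, one can compute $N\geq 1$ such that $\pi_n(X)[1/N]$ is torsion-free. The word problem in $\pi_n(X)[1/N]$ is decidable, uniformly in $X$ and $n$, and in polynomial time when $X$ and $n$ are fixed.*

*Proof.* Multiply the integer of Proposition 5.1 by $n!$. By Proposition 5.2, the group $\pi_n(Y)=\pi_{n-1}(\Omega Y)$ has no $p$-torsion for $p\nmid N$. It contains $\pi_n(X)$ by Proposition 4.2. Hence $\pi_n(X)[1/N]$ embeds in $\pi_n(X)\otimes\mathbb Q$, and Theorem 4.5 applies. ∎

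## 6. Undecidability of the 2-torsion

We now show that the remaining torsion can carry an arbitrary computation. Two Whitehead products will each store one counter. They communicate because a stable class $\varepsilon$ can be moved from one factor of a smash product to the other. Three independent stable classes suffice for this purpose.

### 6.1. Counter graphs

A *counter graph* has vertex set $Q\times\mathbb Z$, with $Q$ finite, and directed labelled edges given by finitely many rules of two kinds:

- a *shift* gives the edges $(q,m)\to(q',m+\delta)$ for all $m\in\mathbb Z$;
- a *test* gives a single edge $(q,c)\to(q',c')$.

All edges of a rule have the same label. The graph is *folded* if no two edges with the same label have the same origin or the same end.

The *product* of two labelled graphs, as in [24], has a $\lambda$-edge $(u,v)\to(u',v')$ for each pair of $\lambda$-edges $u\to u'$ and $v\to v'$. Connectivity ignores directions.

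**Lemma 6.1.** *There are folded counter graphs $\Gamma_1,\Gamma_2$ with labels $1,2$, states $q_1,q_2$ and an integer $z_0$ such that the set of $z\in\mathbb Z$ for which $((q_1,z),(q_2,0))$ is connected to $((q_1,z_0),(q_2,0))$ in the product is not recursive.*

*Proof.* We use Conway's encoding [11]. Take a register machine with a non-recursive halting set which empties its registers before halting [21]. Assign distinct primes to its states and registers. Encode a configuration as the prime of its state times the register primes raised to the register contents. Let $M$ be the product of all these primes, and let $z_0$ be the prime of the halting state.

One step of the machine multiplies a code $z$ by a positive rational number. This number depends only on $z$ modulo $M$, and its denominator divides both $z$ and $M$. So the step is given by a partial function on $\mathbb Z$ of the form
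$$f(Mk+i)=\alpha_ik+\beta_i\qquad(k\in\mathbb Z,\ i\in I),$$
where $I\subseteq\{0,\dots,M-1\}$ is the set of residues of non-halting codes and $\alpha_i,\beta_i$ are integers. It is undefined at $z_0$. In the graph with edges $z\to f(z)$, every vertex has at most one outgoing edge. Thus $z$ is connected to $z_0$ exactly when its forward orbit reaches $z_0$, and this is undecidable.

We first allow many labels. Let the first graph have states $\{*\}\cup I$, and let the second have one state, which we omit. For $i\in I$ and $m,k\in\mathbb Z$, take the following edges.

| label | first graph | second graph |
|---|---|---|
| $\mathsf d$ | $(*,m)\to(*,m-M)$ | $k\to k+1$ |
| $\mathsf t_i$ | $(*,i)\to(i,\beta_i)$ | $k\to k$ |
| $\mathsf m_i$ | $(i,m)\to(i,m+\alpha_i)$ | $k\to k-1$ |
| $\mathsf r_i$ | $(i,m)\to(*,m)$ | $0\to0$ |

Both graphs are folded. In the product, the $\mathsf d$-edges form the lines $\ell_z=\{((*,m),k):m+Mk=z\}$. The $\mathsf m_i$-edges form the lines $\ell_{i,z}=\{((i,m),k):m+\alpha_ik=z\}$. The $\mathsf r_i$-edges join $\ell_{i,z}$ to $\ell_z$, and the $\mathsf t_i$-edges join $\ell_{Mk+i}$ to $\ell_{i,f(Mk+i)}$. Contracting the lines and the $\mathsf r_i$-edges gives the graph of $f$.

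To reduce to two labels, number the old labels $1,\dots,l$. In both graphs replace each vertex $u$ by a path $(u,1)\to\dots\to(u,l)$ with edges labelled $1$. Replace each old $j$-edge $u\to u'$ by an edge $(u,j)\to(u',j)$ labelled $2$. The results are folded counter graphs.

In their product, the vertices whose two new coordinates agree form a union of components. Contracting the $1$-edges in this union gives the old product. We take $q_1$ and $q_2$ to be the first copies of $*$ and of the single state of the second graph. ∎

Define an undirected graph $\mathcal G$ with vertices $(\lambda,u,v)$, where $\lambda\in\{0,1,2\}$, $u\in\Gamma_1$ and $v\in\Gamma_2$, as follows.

- For each $\lambda$-edge $u\to u'$ of $\Gamma_1$ and each $v$, join $(0,u,v)$ to $(\lambda,u',v)$.
- For each $\lambda$-edge $v\to v'$ of $\Gamma_2$ and each $u$, join $(\lambda,u,v)$ to $(0,u,v')$.

**Lemma 6.2.** *Two vertices $(0,u,v)$ and $(0,u',v')$ are connected in $\mathcal G$ if and only if $(u,v)$ and $(u',v')$ are connected in the product.*

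*Proof.* As the graphs are folded, a vertex with $\lambda\ne0$ lies on at most one edge of each kind. The vertices lying on two edges correspond exactly to the edges of the product. So $\mathcal G$ is a subdivision of the product with some leaves and isolated vertices added. ∎

### 6.2. Whitehead products and the ninth stem

For $r\ge11$ the group $\pi_{r+9}(S^r)$ is stable and isomorphic to $E=(\mathbb Z/2)^3$ [25]. Fix a basis $\varepsilon_0,\varepsilon_1,\varepsilon_2$. For a set $\mathcal B$, write $E[\mathcal B]=\pi_{r+9}(\bigvee_{\mathcal B}S^r)$. This is the $\mathbb F_2$-vector space with basis $\{0,1,2\}\times\mathcal B$. Since $2E=0$, signs will play no role.

**Definition 6.3.** For $r\ge11$, a space $F$ has *shape* $(r,\mathcal B,\mathcal R)$ if it is given a map $\bigvee_{\mathcal B}S^r\to F$ which is bijective on $\pi_i$ for $i<r+9$, and surjective on $\pi_{r+9}$ with kernel $\mathcal R\subseteq E[\mathcal B]$.

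Let $\Phi(F_1,F_2)$ be the homotopy fibre of $F_1\vee F_2\to F_1\times F_2$. This map has a section after looping, so $\pi_*\Phi(F_1,F_2)$ injects in $\pi_*(F_1\vee F_2)$. By Ganea's theorem [13], $\Phi(F_1,F_2)$ is naturally equivalent to the join $\Omega F_1*\Omega F_2$.

**Lemma 6.4.** *If $F_\sigma$ has shape $(r_\sigma,\mathcal B_\sigma,\mathcal R_\sigma)$ for $\sigma=1,2$, then the Whitehead products of the given spheres make $\Phi(F_1,F_2)$ a space of shape*
$$\bigl(r_1+r_2-1,\ \mathcal B_1\times\mathcal B_2,\ \mathcal R_1\otimes\mathbb Z[\mathcal B_2]+\mathbb Z[\mathcal B_1]\otimes\mathcal R_2\bigr).$$

*Proof.* We may assume that $F_\sigma$ is built from its wedge of spheres by attaching $(r_\sigma+10)$-cells along generators of $\mathcal R_\sigma$, and then cells of higher dimension.

Put $r=r_1+r_2$. The smash product $F_1\wedge F_2$ has $r$-cells indexed by $\mathcal B_1\times\mathcal B_2$. Its next cells have dimension $r+10$, and are attached along the smash product of a relation of one factor with a sphere of the other. Thus $F_1\wedge F_2$ has the stated shape, with $r$ in place of $r-1$.

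The pair $(F_1\times F_2,F_1\vee F_2)$ is $(r-1)$-connected, and $F_1\vee F_2$ is $10$-connected. By homotopy excision [15, Proposition 4.28], the map
$$\pi_i\Phi(F_1,F_2)=\pi_{i+1}(F_1\times F_2,F_1\vee F_2)\longrightarrow\pi_{i+1}(F_1\wedge F_2)$$
is bijective for $i\le r+8$. A product of two bottom cells is attached along their Whitehead product, so this map takes that product to the corresponding $r$-sphere. It also takes precomposition with a map of spheres to precomposition with its suspension. The spheres $S^{r-1}$ are in the stable range for these degrees, and the lemma follows. ∎

### 6.3. The complex

**Theorem 6.5.** *Let $G$ be a finitely presented group with an element $t$ of infinite order. There is a finite complex $X$ of dimension $31$ with $\pi_1(X)=G$, and a computable family $(\theta_z)_{z\in\mathbb Z}$ of elements of order two in $\pi_{50}(X)$, such that $\{z:\theta_z=\theta_{z_0}\}$ is not recursive. In particular, the word problem in $\pi_{50}(X)$ is unsolvable.*

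*Proof.* Let $X_0$ be a presentation complex of $G$, and let $Q_\sigma$ be the state set of $\Gamma_\sigma$. Wedge onto $X_0$ spheres $o_\sigma$ and $a_q$ of dimension $11$, for $\sigma=1,2$ and $q\in Q_1\sqcup Q_2$. For each rule of $\Gamma_1$, with label $\lambda$, attach a cell:

- for a shift $(q,m)\to(q',m+\delta)$, a $21$-cell along $a_q\circ\varepsilon_0+(t^\delta a_{q'})\circ\varepsilon_\lambda$;
- for a test $(q,c)\to(q',c')$, a $31$-cell along $[o_1,t^ca_q]\circ\varepsilon_0+[o_1,t^{c'}a_{q'}]\circ\varepsilon_\lambda$.

Do the same for $\Gamma_2$, using $o_2$ and interchanging $\varepsilon_0$ and $\varepsilon_\lambda$. Call the result $X$.

Collapsing a maximal tree in $\tilde X_0$ shows that $\tilde X\simeq\tilde X_0\vee Z_1\vee Z_2$. Here $Z_\sigma$ is built from the spheres $go_\sigma$ and $ha_q$, for $g,h\in G$ and $q\in Q_\sigma$, by attaching all $G$-translates of the cells belonging to $\Gamma_\sigma$.

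*One counter.* Before the $31$-cells are attached, $Z_\sigma$ is a wedge $O_\sigma\vee U_\sigma$. The space $O_\sigma=\bigvee_ggo_\sigma$ has shape $(11,G,0)$. The space $U_\sigma$ has shape $(11,G\times Q_\sigma,\cdot)$, with relations the translates of the shift relations. Lemma 6.4 gives the shape of $\Phi(O_\sigma,U_\sigma)$, whose spheres are the products $[go_\sigma,ha_q]$.

The attaching maps of the $31$-cells vanish in $O_\sigma\times U_\sigma$, so the inclusion of the wedge extends to a map $Z_\sigma\to O_\sigma\times U_\sigma$. Let $F_\sigma$ be its homotopy fibre. This map has a section after looping. Hence $\pi_*F_\sigma$ is the kernel of the induced map on homotopy groups, and $\Omega F_\sigma\to\Omega Z_\sigma$ has a left homotopy inverse.

The $31$-cells leave $\pi_i$ unchanged for $i<30$ and divide $\pi_{30}$ by their attaching classes. So $F_\sigma$ has shape $(21,G\times G\times Q_\sigma,\mathcal R_\sigma)$. Write $(\lambda;g,h,q)$ for the basis element $[go_\sigma,ha_q]\circ\varepsilon_\lambda$. Then $\mathcal R_1$ is spanned by
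$$(0;g,h,q)+(\lambda;g,ht^\delta,q')\qquad\text{and}\qquad(0;g,gt^c,q)+(\lambda;g,gt^{c'},q'),$$
for all $g,h\in G$ and for the shifts and tests respectively. The space $\mathcal R_2$ has the same description with $0$ and $\lambda$ interchanged.

*Two counters.* The map $\Omega F_1*\Omega F_2\to\Omega Z_1*\Omega Z_2$ has a left homotopy inverse. We therefore have injections
$$\pi_{50}\Phi(F_1,F_2)\hookrightarrow\pi_{50}\Phi(Z_1,Z_2)\hookrightarrow\pi_{50}(Z_1\vee Z_2)\hookrightarrow\pi_{50}(X).$$
By Lemma 6.4, the first group is the $\mathbb F_2$-vector space generated by the classes
$$\bigl[[go_1,ha_q],[g'o_2,h'a_{q'}]\bigr]\circ\varepsilon_\lambda,$$
subject only to $\mathcal R_1$ in the first factor and $\mathcal R_2$ in the second. Each relation identifies two generators. So every generator is non-zero, and two of them are equal exactly when a chain of relations joins them.

The relations preserve $g$, $g'$ and the cosets $h\langle t\rangle$, $h'\langle t\rangle$. Consider the generators with $g=g'=1$, $h=t^m$ and $h'=t^k$. As $t$ has infinite order, they correspond bijectively to the vertices $(\lambda,(q,m),(q',k))$ of $\mathcal G$, and the relations among them are the edges of $\mathcal G$. Put
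$$\theta_z=\bigl[[o_1,t^za_{q_1}],[o_2,a_{q_2}]\bigr]\circ\varepsilon_0.$$
By Lemmas 6.1 and 6.2, the set of $z$ with $\theta_z=\theta_{z_0}$ is not recursive.

Finally, replace $X$ by a homotopy equivalent simplicial complex of the same dimension, and fix simplicial representatives of $t$, of the four spheres and of $\varepsilon_0$. A representative of $\theta_z$ is then computable from $z$. ∎

An infinite virtually free group has an element of infinite order. Together with Brown's algorithm for the finite case, this gives the following.

**Corollary 6.6.** *Let $G$ be finitely generated and virtually free. The word problem is solvable in all the higher homotopy groups of all finite complexes with fundamental group $G$ if and only if $G$ is finite.*

## 7. Examples

### 7.1. Divisible torsion at an exceptional prime

The integer $N$ of Theorem 5.3 must depend on $X$, and the torsion it removes can have unbounded order. Fix a prime $p$, and let $t,a,b$ be the three spheres of $S^1\vee S^2\vee S^2$. Attach $3$-cells along $ta-pa$ and $b-p\,tb$. The universal cover is then a wedge of two Moore spaces $M(\mathbb Z[1/p],2)$. Their Whitehead products give a summand $\mathbb Z[1/p]$ of $\pi_3$, in which $[a,b]$ corresponds to $1$ and on which $t$ acts trivially.

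Attaching a $4$-cell along $[a,b]$ produces a finite complex with fundamental group $\mathbb Z$ whose $\pi_3$ contains $\mathbb Z[1/p]/\mathbb Z$. In particular, the groups considered in this paper need not be residually finite.

### 7.2. Closed manifolds

Take $G=\mathbb Z$ in Theorem 6.5, embed $X$ in $\mathbb R^{d+1}$ with $d\ge82$, and let $V$ be the boundary of a regular neighbourhood. By general position, the map $V\to X$ is $51$-connected. So $V$ is a closed $d$-manifold with fundamental group $\mathbb Z$, and the classes $\theta_z$ are given by the same formula in $\pi_{50}(V)\cong\pi_{50}(X)$.

No algorithm decides which maps $S^{50}\to V$ are null-homotopic. By Theorem 4.5, one can nevertheless decide in polynomial time which of them have a null-homotopic non-zero multiple.

## 8. Conclusions

In this work we extended the computation of homotopy groups to finite complexes with virtually free fundamental group, and we identified the obstruction to a full extension. Over a field, relations in loop homology hold within a bounded distance in the Cayley tree. This makes the rational homotopy groups computable and confines the torsion in each degree to finitely many primes. At those primes, the stable stems allow two distant parts of the universal cover to interact, and the word problem can be unsolvable.

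We have not determined the least degree in which undecidability occurs, nor which other fundamental groups satisfy Theorems 4.5 and 5.3. Some hypothesis on the group is necessary for Theorem 4.5, since $\pi_2(X_0\vee S^2)$ contains a copy of $\mathbb Z[\pi_1X_0]$. The algorithms have not been implemented.
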